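\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\Tg}{\mathcal T_{\mathrm{glo}}}
\newcommand{\Tl}{\mathcal T_{\mathrm{loc}}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\osc}{osc}

\title{Sharp local and global $L^2$ estimates for oscillatory integral operators in $n+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sharp $L^2$ decay of an oscillatory integral operator in $1+1$ dimensions was found by Phong and Stein. Kang and Kim recently classified the cutoff-free operators with quasi-homogeneous phase and asked what happens in higher dimensions.

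We treat operators from $L^2(\R)$ to $L^2(\R^n)$, for every $n$ and every polynomial or real-analytic phase. A Carleson-type constant, built from the lengths of stationary sets, bounds the norm with no loss and is in turn bounded by an average of the norm over frequencies. This gives the sharp local decay, including the power of the logarithm. It also gives a global dichotomy: the cutoff-free operator is bounded for all frequencies or unbounded for almost all. The word ``almost'' cannot be removed. In every dimension beyond $1+1$ there is a polynomial phase whose operator is bounded exactly at frequencies given by the zeros of the Airy function.
\end{abstract}

\noindent\textbf{Keywords } Oscillatory integral operators $\cdot$ stationary sets $\cdot$ Carleson conditions $\cdot$ global $L^2$-estimates

\medskip\noindent\textbf{Mathematics Subject Classification } Primary 42B20 $\cdot$ 47G10 $\cdot$ 32B20

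\section{Introduction}

This paper concerns the operator
\[
T_Sf(x)=\int_Y e^{iS(x,y)}f(y)\,dy,\qquad x\in X,
\]
where $Y\subset\R$ is an interval, $X\subset\R^n$, and $n\ge1$ is arbitrary. Its norm $\|T_S\|$ from $L^2(Y)$ to $L^2(X)$ is computed on compactly supported $f$ and may be infinite. Two cases are of main interest. The \emph{global} operator $\Tg^\lambda$ has $X\times Y=\R^n\times\R$ and $S=\lambda P$, with $P$ a real polynomial and $\lambda>0$. The \emph{local} operator $\Tl^\lambda$ has kernel $e^{i\lambda S}\chi$, with $S$ real-analytic near the origin and $\chi\in C_0^\infty$. For $n=1$ the local problem has the following answer.

\begin{theorem}[Phong--Stein \cite{PS97}]\label{thm:PS}
Let $n=1$, let $S_{xy}\not\equiv0$, and let $\delta$ be the Newton distance of $S_{xy}$. If $\chi$ has small support, then $\|\Tl^\lambda\|\lesssim\lambda^{-1/(2\delta+2)}$. The bound is sharp when $\chi(0)\ne0$.
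\end{theorem}

Kang and Kim \cite{KK} found the global counterpart for $n=1$ and quasi-homogeneous $P$. According to the position of finitely many Newton polygons, either $\Tg^\lambda$ is bounded for every $\lambda$, with sharp rates as $\lambda\to\infty$ and $\lambda\to0$, or it is bounded for no $\lambda$. They close by asking for a cutoff-free classification in higher dimensions. For $n\ge2$, even the local problem has been solved only for special families of phases.

\subsection{The global problem in higher dimensions}

Write $S_x=S(x,\cdot)$. The lower bounds in \cite{KK} come from testing on boxes. For general $n$, testing on $e^{-iS_{x_0}}\mathbf 1_I$ gives
\begin{equation}\label{eq:box}
\cB(S):=\sup_{x_0,\,I}\ |I|\,\bigl|\{x:\osc_I(S_x-S_{x_0})\le1\}\bigr|\ \lesssim\ \|T_S\|^2,
\end{equation}
where $I$ runs over bounded intervals and $\osc_I u=\sup_Iu-\inf_Iu$. By Markov's inequality for polynomials, the finiteness of $\cB(\lambda P)$ does not depend on $\lambda$.

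\begin{example}\label{ex:1}
Let $P=(x_1^2+x_2^2)y$. Polar coordinates and Plancherel's theorem give $\|\Tg^\lambda\|\approx\lambda^{-1/2}$. Thus bounded global operators exist with $n>1$.
\end{example}

\begin{example}\label{ex:2}
Let $P=h(x_1y+x_2)$ with $h(s)=s^3/3-s$. The function $H=e^{i\lambda h}$ has Fourier transform
\[
\widehat H(\xi)=2\pi\lambda^{-1/3}\Ai\bigl(-\lambda^{2/3}-\lambda^{-1/3}\xi\bigr).
\]
Plancherel's theorem in $x_2$ gives
\begin{equation}\label{eq:airy}
\|\Tg^\lambda f\|_2^2=\frac1{2\pi}\iint|\widehat H(\xi)|^2|\widehat f(-x_1\xi)|^2\,dx_1\,d\xi=\|f\|_2^2\int|\widehat H(\xi)|^2\frac{d\xi}{|\xi|}.
\end{equation}
This is the admissibility identity of the continuous wavelet transform \cite{GM}. Since $|\widehat H(\xi)|\lesssim|\xi|^{-1/4}$ at infinity, $\Tg^\lambda$ is bounded if and only if $\Ai(-\lambda^{2/3})=0$.
\end{example}

Example \ref{ex:2} shows that for $n=2$ boundedness can depend on $\lambda$, so no Newton polyhedron can decide it. It also shows that the box test misses some unbounded operators: $\cB(\lambda P)$ is finite at the Airy zeros, hence for all $\lambda$. Two questions remain.

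\medskip\noindent\textbf{Question 1.} What replaces the box test, and which dichotomy survives when $n\ge2$?

\smallskip\noindent\textbf{Question 2.} What are the sharp local and global rates, logarithms included?

\subsection{Main results}

\begin{definition}
For a real function $u$ and a bounded interval $I$, the \emph{stationary length} is
\[
\ell_I(u)=\sup_{c\in\R}\bigl|\{y\in I:|u(y)-c|\le1\}\bigr|.
\]
The \emph{Carleson constant} $\cC(S)$ of a phase is defined by
\[
\cC(S)^2=\sup_{x_0\in X,\ I\subset Y}\ \frac1{|I|}\int_X\ell_I(S_x-S_{x_0})^2\,dx .
\]
\end{definition}

The box constant records only those $x$ whose stationary length is all of $|I|$. The Carleson constant adds the contributions of all shorter lengths. No oscillation appears in its definition.

Throughout, \emph{subanalytic} means globally subanalytic. Polynomials are subanalytic, and so are real-analytic functions restricted to compact boxes.

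\begin{main}
Let $X\subset\R^n$ be a closed subanalytic set, $Y$ a closed interval, and $S$ a continuous real subanalytic function on $X\times Y$. Then
\begin{equation}\label{eq:main}
C^{-1}\|T_S\|\ \le\ \cC(S)\ \le\ C\int_0^1\|T_{\tau S}\|\,d\tau .
\end{equation}
The constant $C$ is uniform as $(X,Y,S)$ ranges over a subanalytic family. In particular, it does not change when $S$ is replaced by $\lambda S$, and for polynomial phases on $\R^n\times\R$ it depends only on $n$ and the degree.
\end{main}

\begin{corollary}[Global classification]\label{cor:glo}
Let $P$ be a real polynomial on $\R^n\times\R$.
\begin{enumerate}
\item[\rm(A)] If $\cC(P)<\infty$, then $\Tg^\lambda$ is bounded for every $\lambda>0$. There are rationals $\alpha_\infty,\alpha_0\in[0,\frac12]$ and integers $k_\infty,k_0\ge0$ such that
\[
\|\Tg^\lambda\|\lesssim\cC(\lambda P)\approx
\begin{cases}\lambda^{-\alpha_\infty}(\log\lambda)^{k_\infty/2},&\lambda\ge2,\\
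\lambda^{-\alpha_0}|\log\lambda|^{k_0/2},&\lambda\le\frac12.\end{cases}
\]
These bounds are sharp: $\lambda^{-1}\int_0^\lambda\|\Tg^s\|\,ds\approx\cC(\lambda P)$ for all $\lambda>0$.
\item[\rm(B)] If $\cC(P)=\infty$, then $\Tg^\lambda$ is unbounded for almost every $\lambda>0$.
\item[\rm(C)] Among polynomials of degree at most $d$, the condition $\cC(P)<\infty$ is semialgebraic in the coefficients.
\end{enumerate}
\end{corollary}

\begin{corollary}[Sharp local decay]\label{cor:loc}
Let $S$ be real-analytic near the origin of $\R^n\times\R$. There are a rational $\alpha\in[0,\frac12]$ and an integer $k\ge0$ such that, on every sufficiently small cube centred at the origin,
\[
\cC(\lambda S)\approx\lambda^{-\alpha}(\log\lambda)^{k/2}\qquad(\lambda\ge2).
\]
If $\chi$ has small support, then $\|\Tl^\lambda\|\lesssim\lambda^{-\alpha}(\log\lambda)^{k/2}$. If also $\chi(0)\ne0$, then
\[
\frac1\lambda\int_0^\lambda\|\Tl^s\|\,ds\approx\lambda^{-\alpha}(\log\lambda)^{k/2},
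\]
so neither $\alpha$ nor $k$ can be improved.
\end{corollary}

The average in \eqref{eq:main} and the exceptional set in (B) cannot be avoided, as the next theorem shows.

\begin{theorem}\label{thm:airy}
Let $n,m\ge1$ and $(n,m)\ne(1,1)$. There is a polynomial $P$ on $\R^n\times\R^m$ such that the operator with kernel $e^{i\lambda P}$, $\lambda>0$, is bounded from $L^2(\R^m)$ to $L^2(\R^n)$ if and only if $\Ai(-\lambda^{2/3})=0$. Hence, for large $d$, the phases of degree at most $d$ that give bounded operators do not form a semialgebraic set.
\end{theorem}

\noindent\emph{Examples \ref{ex:1} and \ref{ex:2} revisited.} In the first example, $\ell_I(P_x-P_{x_0})\approx\min\{|I|,\,\bigl||x|^2-|x_0|^2\bigr|^{-1}\}$, so $\cC(P)\approx1$. In the second, take $x_0=0$ and $I=[0,1]$. For $x_1\ge1$ and $-x_1\le x_2\le0$ the stationary length is at least $1/x_1$. Hence $\cC(P)^2\ge\int_1^\infty dx_1/x_1=\infty$. Each scale contributes a bounded amount, and only the sum over scales diverges.

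\subsection{An application to a global Radon transform}

For a polynomial $P$, put $\mathcal Rg(t,x)=\int g(t+P(x,y),y)\,dy$, where $(t,x)\in\R\times\R^n$. The following extends the Sobolev estimates of \cite{KK} to all polynomials and all $n$.

\begin{corollary}\label{cor:radon}
The estimate $\||D_t|^s\mathcal Rg\|_2\lesssim\|g\|_2$ holds if and only if $\cC(P)<\infty$ and $\alpha_0\le s\le\alpha_\infty$, where $s=\alpha_0$ is allowed only if $k_0=0$, and $s=\alpha_\infty$ only if $k_\infty=0$.
\end{corollary}

\subsection{Further related work}

\paragraph{Local estimates.} Theorem \ref{thm:PS} was extended to smooth phases by Rychkov \cite{Ryc} and Greenblatt \cite{Gre}. In higher dimensions, Tang \cite{Tan} and Greenleaf, Pramanik and Tang \cite{GPT} treated homogeneous phases under nondegeneracy assumptions; see also Lang and Tang \cite{LT}. For $n=2$, Xu \cite{Xu} found the sharp power of $\lambda$ for phases $\phi(x)y^k$, and Cho, Lee and Yang \cite{CLY} did so for homogeneous binomials. Both upper bounds carry logarithms in critical cases. Corollary \ref{cor:loc} applies to all of these phases when $y$ is one-dimensional.

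\paragraph{Global estimates.} Kang and Kim \cite{KK} announce a description by Newton polygons for general polynomials with $n=1$. Corollary \ref{cor:glo} includes such phases, but its criterion has a different form.

\paragraph{Stationary sets.} The use of stationary sets together with tame geometry is due to Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. The second inequality in \eqref{eq:main} is an operator version of an argument recorded in \cite[\S1.1]{BGZZ} and attributed there to Wright, Stein and Hua. The closest work in method is that of Hao, Wang and Zhang \cite{HWZ}. They combine $T^*T$ with ideas of Ricci and Stein \cite{RS} to remove a logarithm from the planar Mizohata--Takeuchi estimate for semialgebraic sets. Their kernel is bounded by a multiple of $|y-z|^{-1}$. Ours can be much larger, and its large parts resemble the damped operators of Phong and Stein \cite{PS98}.

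\subsection*{Idea of the proof and organization}

\paragraph{Idea of the proof.} The upper bound does not resolve the singularities of $S$ in $n+1$ variables. Instead we use that the kernel of $T^*T$ is a function on the plane. Off finitely many curves it is a sum of boundedly many terms $ae^{i\varphi}$. Testing on chirps bounds each amplitude by exactly what the operator van der Corput lemma can absorb.

It suffices to estimate $T$ on each class of a finite colouring of the line, and a suitable colouring deletes every singular curve except the diagonal. What remains is summed by almost orthogonality, apart from a Calder\'on--Zygmund part along the diagonal. That part is handled by a $T(1)$ theorem with several frequencies.

\paragraph{Organization of the paper.} Section \ref{sec:pre} collects the tools, and Section \ref{sec:upper} proves the first inequality in \eqref{eq:main}. Section \ref{sec:lower} proves the second and derives the rates. Section \ref{sec:unb} contains the unboundedness results and the proof of Corollary \ref{cor:radon}.

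\paragraph{Notation.} Every subanalytic object belongs to a fixed subanalytic family, and real numbers chosen during a proof are added to its parameters. The symbols $\lesssim$, $\approx$ and $O(1)$ are uniform over the family. For an interval or rectangle $R$, $cR$ is the concentric dilate. A \emph{bump on $I$} is a $C^1$ function supported in $I$ with $|\chi|+|I||\chi'|\le1$. We fix an even $\eta\in C_0^\infty(-1,1)$ with $0\le\eta\le1$ and $\eta=1$ on $[-\frac12,\frac12]$.

\section{Preliminaries}\label{sec:pre}

\subsection{Subanalytic functions}

We use cell decomposition, uniform finiteness and curve selection freely \cite{vdDM}. We also need two deeper results.

\emph{Integration} \cite{CLR,CM11}. A function is \emph{constructible} if it is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions. A convergent parameter integral of a subanalytic function is constructible.

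\emph{Preparation} \cite{LR,Par}, in the form given in \cite{CM13}. Given finitely many subanalytic functions of $(\xi,t)\in\R^m\times\R$, there is a finite cell decomposition with the following property. On each cell $\{\varphi(\xi)<t<\tilde\varphi(\xi)\}$, each function has the form
\begin{equation}\label{eq:prep}
A(\xi)\,|t-\zeta(\xi)|^{q}\,U\bigl(B_1(\xi)|t-\zeta(\xi)|^{q_1},\dots,B_r(\xi)|t-\zeta(\xi)|^{q_r}\bigr).
\end{equation}
Here $A,B_j,\zeta$ are subanalytic, the graph of $\zeta$ misses the cell, and the exponents are rational. The argument of $U$ is bounded, and $U$ is analytic and positive near the closure of its range. We call the functions $\varphi,\tilde\varphi$ \emph{walls}. Semialgebraic functions are likewise comparable to $A|t-\zeta|^q$ on cells, with semialgebraic data \cite{vdDS}.

A collection of functions on $[-1,1]$ is \emph{compact} if it is covered by finitely many families $\{F(w,\cdot):w\in W\}$, with $W$ compact and $F$ analytic near $W\times[-1,1]$. A \emph{unit} is a member of a fixed compact collection of functions bounded below by a positive constant. A function on a segment $J$ is \emph{regular} if, after $J$ is rescaled to $[-1,1]$, it is a constant multiple of a unit. In that case $|g|$ is comparable to a constant on $J$, and $|g^{(p)}|\lesssim_p|J|^{-p}|g|$. We say that $g$ \emph{satisfies Markov's inequality} on $J$ if
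\[
\sup_J|g^{(p)}|\lesssim_p|J|^{-p}\sup_J|g|\qquad\text{for all }p.
\]
Part (a) below is a standard property of analytic families; compare \cite{RY}.

\begin{lemma}\label{lem:markov}
\begin{enumerate}
\item[\rm(a)] Linear combinations of $O(1)$ members of a compact collection satisfy Markov's inequality on $[-1,1]$.
\item[\rm(b)] Let $f(\xi,t)$ be subanalytic (respectively, constructible). There are $O(1)$ walls such that $f(\xi,\cdot)$ is regular (respectively, satisfies Markov's inequality) on $J$ whenever the interior of $2J$ contains no wall.
\item[\rm(c)] Let $G(\xi,c)$ be constructible, $\xi\in\R^2$, and let $\varphi<\tilde\varphi$ be consecutive walls from {\rm(b)}. There is a closed subanalytic set $\Sigma\subset\R^2$ of dimension at most one such that, for $0<\kappa<1$, the function
\[
\xi\mapsto G\bigl(\xi,(1-\kappa)\varphi(\xi)+\kappa\tilde\varphi(\xi)\bigr)
\]
is smooth off $\Sigma$ and satisfies Markov's inequality on each horizontal or vertical segment whose double misses $\Sigma$. Neither $\Sigma$ nor the constants depend on $\kappa$.
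\end{enumerate}
\end{lemma}

\begin{proof}
(a) After normalizing the coefficients, we may assume that $g=F(w,\cdot)$ with $w\in W$. We may enlarge $W$ to make it subanalytic. If the inequality fails, curve selection gives an analytic arc $w(t)$ along which $\|\partial_s^pF\|_\infty/\|F\|_\infty\to\infty$ as $t\to0$. But $F(w(t),s)=t^\nu F_1(t,s)$ with $F_1$ analytic and $F_1(0,\cdot)\not\equiv0$. So the ratio has a finite limit.

(b) Prepare the subanalytic functions from which $f$ is built. On the rescaled $J$, the function $|t-\zeta|$ is a multiple of $1+\epsilon s$ with $|\epsilon|\le\frac12$, which is a unit. Products, powers and convex combinations of units are units. So each argument of $U$ in \eqref{eq:prep} is a bounded multiple of a unit. Taking for $W$ the closure of the set of parameters that actually occur, we see that the factor $U(\cdots)$ is a unit. Thus the subanalytic functions are regular. The logarithm of a positive regular function is a constant plus a member of a compact collection, and (a) applies.

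(c) Since $\zeta$ lies outside the cell, at $c=(1-\kappa)\varphi+\kappa\tilde\varphi$ we have
\[
|c-\zeta|=(1-\kappa)|\varphi-\zeta|+\kappa|\tilde\varphi-\zeta|.
\]
Apply (b) along horizontal and vertical lines to $A$, $B_j$, $|\varphi-\zeta|$ and $|\tilde\varphi-\zeta|$. Let $\Sigma$ contain the resulting walls and the points where any of the data fail to be analytic. On the segments in question $|c-\zeta|$ is regular, uniformly in $\kappa$. The proof of (b) now applies again.
\end{proof}

If all pure derivatives of a function are bounded on the rescaled rectangle $2R$, then all mixed derivatives are bounded on $R$. To see this, cut off and take the Fourier transform. We use this without further comment.

\begin{lemma}\label{lem:nolog}
Let $F(t)$ be subanalytic, $t_0\in\R$ and $A>0$. The set where $A\le|t-t_0||F'(t)|\le2A$ has measure $O(1)$ with respect to $dt/|t-t_0|$. Consequently
\[
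\int_{\{|t-t_0||F'(t)|\le A\}}|F'(t)|\,dt\lesssim A .
\]
\end{lemma}

\begin{proof}
Up to finitely many points, the set consists of $O(1)$ intervals on which $F'$ is continuous and of one sign. Let $t_1,t_2$ lie in one of them, with $r=|t_2-t_0|/|t_1-t_0|\ge2$. Then $|F(t_2)-F(t_1)|/A\approx\log r$. If $r$ were unbounded over the family, the supremum of the left side for fixed $r$ would be a subanalytic function of $r$ comparable to $\log r$. No such function exists. The second assertion follows by summing over dyadic values of $A$.
\end{proof}

\subsection{Stationary lengths}

A real function $\theta$ on an interval is \emph{tame} if it is differentiable off $O(1)$ points and $\theta'$ is subanalytic. Then $\theta$ and $\theta'$ are piecewise monotone with $O(1)$ pieces. From the definition,
\[
\ell_I(\tau u)\lesssim(1+|\tau|^{-1})\ell_I(u),\qquad\text{and}\qquad\ell_I(u)\approx\ell_I(v)\ \text{ if }\osc_I(u-v)\lesssim1.
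\]
For tame $u$ and any interval $I'\subset I$, we have the one-dimensional stationary set estimate
\begin{equation}\label{eq:vdc}
\Bigl|\int_{I'}e^{i\tau u}\,dy\Bigr|\lesssim(1+|\tau|^{-1})\,\ell_I(u).
\end{equation}
Indeed, take a piece on which $u'$ is monotone and of one sign. At the end where $|u'|$ is smallest, remove the part over which $u$ varies by $1$. This part has length at most $\ell_I(u)$. On the rest, $|u'|\ge1/\ell_I(u)$, and van der Corput's lemma applies.

Write $\cC=\cC(S)$. The next lemma shows that the chirps $S_{x_0}$ control all others.

\begin{lemma}\label{lem:chirp}
For every tame $\theta$ and every $I\subset Y$,
\[
\int_X\ell_I(S_x-\theta)^2\,dx\lesssim\cC^2|I|.
\]
\end{lemma}

\begin{proof}
For each $x$ choose an interval $J_x\subset I$ with $|J_x|\gtrsim\ell_I(S_x-\theta)$ on which $S_x-\theta$ is within $\frac12$ of a constant. By Vitali's lemma there are points $x_j$ such that the middle thirds of the $J_{x_j}$ are disjoint, and the middle third of each $J_x$ meets that of some $J_{x_j}$ with $|J_{x_j}|\ge|J_x|/2$. Then $|J_x\cap J_{x_j}|\ge|J_x|/3$, and on this intersection $S_x-S_{x_j}$ is within $1$ of a constant. Therefore
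\[
\ell_I(S_x-\theta)^2\lesssim\sum_j\ell_{J_{x_j}}(S_x-S_{x_j})^2 .
\]
Integrate in $x$ and use $\sum_j|J_{x_j}|\le3|I|$.
\end{proof}

\begin{lemma}\label{lem:lac}
Let $J_k\subset Y$ be intervals whose doubles have bounded overlap, with each dyadic length occurring $O(1)$ times. For tame $\theta$ and $c_k\ge0$,
\[
\Bigl\|\sum_kc_k|J_k|^{-1/2}\ell_{J_k}(S_x-\theta)\Bigr\|_{L^2(X)}\lesssim\cC\,\|c\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
Put $u_x=S_x-\theta$. For each $x$, Lemma \ref{lem:markov}(b) shows that, for all but $O(1)$ indices $k$, the function $u_x$ is smooth on $J_k$ and $u_x'$ is regular there. The exceptional terms are handled by Cauchy--Schwarz and Lemma \ref{lem:chirp}.

For $j\ge0$, let $E_{k,j}$ be the set of $x$ for which $k$ is not exceptional and $2^j\le1+|J_k|\sup_{J_k}|u_x'|<2^{j+1}$. On this set $\ell_{J_k}(u_x)\lesssim2^{-j}|J_k|$. Also $\ell_{J'}(u_x)=|J'|$ for a fixed subinterval $J'$ of length $2^{-j-1}|J_k|$. Lemma \ref{lem:chirp} on $J'$ gives $|E_{k,j}|\lesssim2^j\cC^2/|J_k|$. Hence
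\[
\Bigl\|\sum_kc_k2^{-j}|J_k|^{1/2}\mathbf 1_{E_{k,j}}\Bigr\|_2^2\lesssim2^{-j}\cC^2\sum_{k,l}c_kc_l\frac{(|J_k||J_l|)^{1/2}}{\max\{|J_k|,|J_l|\}}\lesssim2^{-j}\cC^2\|c\|_{\ell^2}^2 .
\]
Take square roots and sum over $j$.
\end{proof}

\subsection{Analytic lemmas}

The first lemma is the operator van der Corput lemma of Phong and Stein \cite{PS94}. A proof in this form is given in \cite[Lemma 2.5]{KK}.

\begin{lemma}\label{lem:osc}
Let $b$ be supported in $R=I\times J$. Suppose that on $R$, for $p\le2$,
\[
|\partial_z^pb|\lesssim B|J|^{-p},\qquad|\varphi_{yz}|\approx\omega_0,\qquad|\partial_z^p\varphi_{yz}|\lesssim\omega_0|J|^{-p}.
\]
Then the operator with kernel $be^{i\varphi}$ has norm $O(B\omega_0^{-1/2})$.
\end{lemma}

We identify operators with their kernels. For a real function $\theta$, put
\[
[N]_\theta=\sup\bigl\{|I|^{-1/2}\|N(e^{i\theta}\chi)\|_2:\ \chi\text{ a bump on an interval }I\bigr\}.
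\]
Multiplying $N$ by a bump in $y$ or in $z$ increases $[N]_\theta$ by at most a constant factor. Moreover, uniformly in $r>0$,
\begin{equation}\label{eq:trunc}
\bigl[\eta\bigl(\tfrac{z-y}r\bigr)N\bigr]_\theta\lesssim[N]_\theta .
\end{equation}
For $|I|\le r$ this follows by writing $\eta$ as a Fourier integral. For $|I|>r$, split $\chi$ into bumps on intervals of length $r$, whose images have bounded overlap.

A \emph{standard kernel} is a $C^1$ function $k$, compactly supported off the diagonal, with $|k|\lesssim|y-z|^{-1}$ and $|\nabla k|\lesssim|y-z|^{-2}$. The $T(1)$ theorem of David and Journ\'e \cite{DJ}, in the form of \cite[Chapter VII, \S3]{St}, gives $\|k\|\lesssim1+[k]_0+[k^*]_0$. We need a version with several frequencies.

\begin{lemma}\label{lem:T1}
Let $\Theta$ be a set of $O(1)$ smooth tame functions on a bounded interval. Let
\[
N(y,z)=\sum_{\theta,\vartheta\in\Theta}e^{i\theta(y)}k_{\theta\vartheta}(y,z)e^{-i\vartheta(z)},
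\]
where the $k_{\theta\vartheta}$ are standard kernels supported over that interval. Then
\[
\|N\|\lesssim A:=1+\max_{\theta\in\Theta}\bigl([N]_\theta+[N^*]_\theta\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $Z$ consist of the endpoints of the interval and the walls of all the functions $\theta'-\vartheta'$. Take a smooth partition of unity $\{\chi_J\}$ adapted to a fine Whitney decomposition of the complement of $Z$, and larger cutoffs $\tilde\chi_J$. The kernel $N-\sum_J\tilde\chi_JN\chi_J$ is dominated by $\sum_{p\in Z}(|y-p|+|z-p|)^{-1}$, so it is bounded by Hilbert's inequality. By bounded overlap it suffices to treat one term $\tilde\chi_JN\chi_J$. On its support,
\[
|\theta'-\vartheta'|\approx\Delta_{\theta\vartheta},\qquad|\theta''-\vartheta''|\lesssim\Delta_{\theta\vartheta}/|J|,
\]
for some constants $\Delta_{\theta\vartheta}\ge0$.

\emph{Step 2.} Let $M$ be a large constant. The part of the kernel where $\frac14\le\Delta_{\theta\vartheta}|y-z|\le4M$ for some pair has norm $O(\log M)$. After discarding such parts we are left with $O(1)$ pieces
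\[
\bigl(\eta(\tfrac{z-y}{r_1})-\eta(\tfrac{z-y}{r_0})\bigr)N,
\]
in which each $\Delta_{\theta\vartheta}$ is either at most $1/r_1$ or at least $M/r_0$. Call the pair \emph{close} in the first case. By \eqref{eq:trunc}, each piece inherits the testing bounds, with constants independent of $M$.

For a close pair, the factor $e^{i(\theta-\vartheta)}$ can be absorbed into the standard kernels. Passing to a maximal subset of $\Theta$ without close pairs, we may assume that $\Delta_{\theta\vartheta}\ge M/r_0$ whenever $\theta\ne\vartheta$, and that all kernels vanish for $|y-z|<r_0/2$.

\emph{Step 3.} Fix $\vartheta$ and a bump $\chi$ on $I$. We may assume $|I|\lesssim|J|$. Put $t_\theta=k_{\theta\vartheta}\chi$ and $Q^2=\sum_\theta\|t_\theta\|_2^2$. We claim that $Q^2\lesssim A^2|I|$. The size bound on the kernels controls the contribution from outside $3I$, and it gives the whole claim if $|I|\le r_0$. So let $|I|>r_0$.

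For $\tilde\vartheta\ne\vartheta$, one integration by parts gives
\[
\bigl|k_{\theta\tilde\vartheta}(e^{i(\vartheta-\tilde\vartheta)}\chi)\bigr|\lesssim(\Delta_{\vartheta\tilde\vartheta}\,r_0)^{-1}\le1.
\]
The bound on $[N]_\vartheta$ therefore gives $\|\sum_\theta e^{i\theta}t_\theta\|_{L^2(4I)}^2\lesssim A^2|I|$. Let $\tilde\chi\ge0$ be a smooth cutoff adapted to $4I$ and equal to $1$ on $3I$. Since $|t_\theta'|\lesssim1/r_0$, another integration by parts gives, for $\theta\ne\tilde\theta$,
\[
\Bigl|\int\tilde\chi\,e^{i(\theta-\tilde\theta)}t_\theta\overline{t_{\tilde\theta}}\,dy\Bigr|\lesssim\frac1{\Delta_{\theta\tilde\theta}}\Bigl(\frac{|I|^{1/2}Q}{r_0}+\frac{Q^2}{|I|}\Bigr)\lesssim\frac{|I|+Q^2}M .
\]
Thus $Q^2\lesssim A^2|I|+Q^2/M$, and the claim follows once $M$ is large. Hence $[k_{\theta\vartheta}]_0\lesssim A$. The same argument applies to the adjoints, and the $T(1)$ theorem completes the proof.
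\end{proof}

\section{Upper bounds}\label{sec:upper}

We prove $\|T_S\|\lesssim\cC$. Restricting to $|x|,|y|\le t$ does not increase $\cC$, and $t$ can be treated as a parameter. So we may assume that $X$ and $Y$ are compact, with $|X|>0$. Let $T=T_{-S}$. It has the same finite norm as $T_S$, and $T^*T$ has kernel
\[
K(y,z)=\int_Xe^{i(S(x,y)-S(x,z))}\,dx .
\]
By \eqref{eq:vdc}, integration by parts and Lemma \ref{lem:chirp}, we have $\|T(e^{i\theta}\chi)\|_2\lesssim\cC|I|^{1/2}$ for every tame $\theta$ and every bump $\chi$ on $I$. Hence
\begin{equation}\label{eq:test}
[K]_\theta\lesssim\cC\,\|T\|\qquad\text{for all tame }\theta.
\end{equation}

\subsection{Decomposition of the kernel}

\begin{proposition}\label{prop:kernel}
There is a closed subanalytic set $\Sigma\subset Y^2$ of dimension at most one, containing the diagonal and the boundary, with the following properties. On each component of $Y^2\setminus\Sigma$, the kernel $K$ is a sum of $O(1)$ terms $ae^{i\varphi}$, where $\varphi$ is real, smooth and subanalytic. For each term put $\omega=\varphi_{yz}$.
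\begin{enumerate}
\item[\rm(1)] Each of $\omega$ and $\partial_y((z-y)\omega)$ is positive, negative or zero throughout the component. Also $\omega$ is regular on every segment with direction $(1,0)$, $(0,1)$ or $(1,1)$ whose double lies in the component.
\item[\rm(2)] Let $R=I\times J$ be a rectangle with $10R$ in the component, and put $\omega_R=\sup_R|\omega|$. On $R$, for $p+q\le10$,
\[
|\partial_y^p\partial_z^qa|\lesssim\cC^2\max\{|R|^{-1/2},\omega_R^{1/2}\}\,|I|^{-p}|J|^{-q}.
\]
\item[\rm(3)] If in addition $\omega_R|R|\lesssim1$ and $(y_0,z_0)\in R$, then
\[
\sup_R|a|\lesssim\mathcal A_R:=\frac1{|R|}\int_X\ell_I\bigl(S_x-\varphi(\cdot,z_0)\bigr)\,\ell_J\bigl(S_x+\varphi(y_0,\cdot)\bigr)\,dx .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi(t)=(1-t^2)_+^{25}$. For $k\in\{2,20\}$ define
\[
G_k(y,z,c)=\int_X\psi^{(k)}\bigl(c-S(x,y)+S(x,z)\bigr)\,dx .
\]
These functions are real, constructible and compactly supported in $c$, and $G_{20}=\partial_c^{18}G_2$. Since $\int\psi(t)e^{it}dt>0$, the kernel $K$ is a fixed multiple of $\int G_{20}e^{ic}dc$.

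Take common walls in $c$ for $G_2$ and $G_{20}$. Beyond the outermost walls both functions are analytic in $c$, so they vanish there. Split each bounded gap between walls at its midpoint. A half-gap consists of the points $\varphi+\kappa D$ with $0<\kappa\le\frac12$, where $\varphi$ is the nearer wall and $\varphi+D$ is the other one. Up to a constant, it contributes $ae^{i\varphi}$ with
\begin{equation}\label{eq:amp}
a=\int_0^{1/2}H_{20,\kappa}\,e^{i\kappa D}|D|\,d\kappa,\qquad H_{k,\kappa}(y,z)=G_k(y,z,\varphi+\kappa D).
\end{equation}
Choose $\Sigma$ so that the walls are smooth off $\Sigma$, Lemma \ref{lem:markov}(c) applies to $G_2$ and $G_{20}$, and (1) holds. We also require that $D$ be regular on the segments described in (1).

Suppose first that $4R$ lies in the component and $\omega_R|R|\lesssim1$. Put $\sigma=\kappa\sup_R|D|$. We claim that for $0<\kappa<1$,
\begin{equation}\label{eq:rect}
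\sup_R|H_{k,\kappa}|\lesssim(1+\sigma)^2\mathcal A_R .
\end{equation}
By Markov's inequality, $R$ contains a rectangle $R'$ with $|R'|\gtrsim|R|$ on which $H_{k,\kappa}$ has one sign and at least half its maximal modulus. So it suffices to bound $|R|^{-1}\iint_{R'}H_{k,\kappa}$. Write
\[
\varphi+\kappa D=\varphi(y,z_0)+\varphi(y_0,z)+\phi(y,z).
\]
Then $|I||\phi_y|$, $|J||\phi_z|$ and $|R||\phi_{yz}|$ are all $O(1+\sigma)$. Fourier inversion gives
\[
H_{k,\kappa}=\int_\R\mu_k(\tau)\int_Xe^{i\tau(S(x,y)-\varphi(y,z_0))}\,e^{-i\tau(S(x,z)+\varphi(y_0,z))}\,e^{-i\tau\phi}\,dx\,d\tau,
\]
where $|\mu_k(\tau)|\lesssim|\tau|^k(1+|\tau|)^{-26}$. Integrate over $R'$. Integrate by parts once in $y$ and once in $z$, differentiating $e^{-i\tau\phi}$, and apply \eqref{eq:vdc} to the other two factors. The result is
\[
\Bigl|\iint_{R'}H_{k,\kappa}\Bigr|\lesssim(1+\sigma)^2\,|R|\,\mathcal A_R\int|\mu_k(\tau)|(1+|\tau|)^2(1+|\tau|^{-1})^2\,d\tau .
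\]
The last integral converges because $2\le k\le20$. This proves \eqref{eq:rect}.

Now let $\kappa\le\frac12$ and $\sigma\ge1$. Markov's inequality in $c$ gives
\[
|H_{20,\kappa}|\lesssim\sigma^{-18}\sup_{|\kappa'-\kappa|\le\kappa/2}|H_{2,\kappa'}|.
\]
Together with \eqref{eq:rect}, this yields for all $\kappa\le\frac12$
\begin{equation}\label{eq:decay}
\sup_R|H_{20,\kappa}|\lesssim(1+\sigma)^{-16}\mathcal A_R .
\end{equation}
Inserting this in \eqref{eq:amp} proves (3).

By Cauchy--Schwarz and Lemma \ref{lem:chirp}, $\mathcal A_R\lesssim\cC^2|R|^{-1/2}$. A rectangle with $\omega_R|R|>1$ can be divided into rectangles of area about $1/\omega_R$. So in the setting of (2), the bound \eqref{eq:decay} holds on $2R$ with $\mathcal A_R$ replaced by $\cC^2\max\{|R|^{-1/2},\omega_R^{1/2}\}$. By Markov's inequality, the rescaled derivatives of $H_{20,\kappa}$ obey the same bound on $R$. Each rescaled derivative of $e^{i\kappa D}$ costs a factor $1+\sigma$. After ten derivatives the integral \eqref{eq:amp} still converges uniformly, which proves (2).
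\end{proof}

\subsection{Removing the singular curves}

The set $\Sigma$ is covered by $O(1)$ vertical lines and $O(1)$ graphs $z=c_j(y)$. Mark the positions of these lines, the endpoints of the domains of the $c_j$, and the walls of the functions $c_j(y)-y$. By the triangle inequality, we may restrict $f$ to one half of an interval between consecutive marked points. After a translation and a reflection, $f$ is supported in $(0,b)$ and $(0,2b)$ has no marked point. Put
\[
I_k=[br^{-k-1},br^{-k}],\qquad r=1+10^{-5},\qquad I_k^*=10^4I_k .
\]
It suffices to consider finitely many $k\ge0$. Let $\chi_k$ be a smooth cutoff adapted to $2I_k$ and equal to $1$ on $I_k$.

\paragraph{Distinct intervals.} Enlarge $\Sigma$ to a union $\Sigma'$ of $O(1)$ monotone arcs, vertical segments and points, so that each component $\Omega$ of $(0,2b)^2\setminus\Sigma'$ is the region between two monotone graphs. The horizontal and vertical sections of $\Omega$ are then intervals. We also arrange that, for every term of Proposition \ref{prop:kernel}, each of
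\[
\partial_y(y\omega),\qquad\partial_z(z\omega),\qquad yz|\omega|-1
\]
is positive, negative or zero throughout $\Omega$.

Join two indices $k\ne l$ if $I_k^*\times I_l^*$ or $I_l^*\times I_k^*$ meets $\Sigma'$. The $I_k^*$ have bounded overlap. So for any set of $m$ indices, a monotone arc meets only $O(m)$ of the corresponding $m^2$ rectangles. Every subgraph therefore has a vertex of degree $O(1)$, and the graph can be properly coloured with $O(1)$ colours. Since $\Sigma'$ contains the diagonal, distinct indices of one colour have disjoint intervals $I_k^*$.

\paragraph{A single interval.} Over $I_k^*$, each graph $c_j$ either is the diagonal or satisfies $|c_j(y)-y|\approx\delta_j$ for some $\delta_j>0$. Fix a large constant $C_1$ and a small $\epsilon>0$. Remove the intervals $[\delta_j/C_1,C_1\delta_j]$ from $[\epsilon,2|I_k|]$. What remains is a union of $O(1)$ intervals, which we write as $[h_0,h_1/2]$ and call \emph{ranges}. For each range,
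\begin{equation}\label{eq:strip}
\{y\in I_k^*,\ h_0/100\le|z-y|\le100h_1\}\cap\Sigma=\emptyset .
\end{equation}
Let $m_k(h)$ be the sum of $\eta(h/h_1)-\eta(h/h_0)$ over the ranges.

For each $j$, cut $I_k$ into intervals of length $\delta_j/C_1$ and colour them periodically with $\lceil C_1^2\rceil+2$ colours. If $y,z\in I_k$ have the same colour for every $j$, then $m_k(z-y)=1$ or $|z-y|<\epsilon$.

\medskip
Combining these colourings divides the support of $f$ into $O(1)$ classes $E$. We have $\|Tf\|_2\le\sum_E\|T(\mathbf 1_Ef)\|_2$ and $\|T\mathbf 1_E\|^2=\|\mathbf 1_EK\mathbf 1_E\|$. Up to an error of norm $O(\epsilon|X|)$, which disappears as $\epsilon\to0$, the kernel $K$ agrees on $E\times E$ with $K_{\rm off}+\sum_kK_k$, where
\[
K_{\rm off}=\sum_{k\ne l}\chi_k(y)\chi_l(z)K(y,z),\qquad K_k=\chi_k(y)\chi_k(z)m_k(z-y)K(y,z).
\]
Here the indices run over one colour. The $K_k$ act on disjoint intervals. We shall prove
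\begin{equation}\label{eq:goal}
\|K_{\rm off}\|\lesssim\cC^2,\qquad\|K_k\|\lesssim\cC^2+\cC\|T\| .
\end{equation}
These give $\|T\|^2\lesssim\cC^2+\cC\|T\|$, and hence $\|T\|\lesssim\cC$.

\subsection{Block estimates}

Fix a term $ae^{i\varphi}$. For functions $\theta,\vartheta$ to be chosen, put
\[
\phi(y,z)=\varphi(y,z)-\theta(y)+\vartheta(z).
\]
A \emph{block} with sides $L_1,L_2$ and height $\omega_0>0$ is a kernel $be^{i\phi}$ such that $|\omega|\approx\omega_0$ on the support of $b$, and
\[
|\partial_y^p\partial_z^qb|\lesssim\omega_0^{1/2}L_1^{-p}L_2^{-q}.
\]
The support must lie either in one $L_1\times L_2$ rectangle as in Proposition \ref{prop:kernel}(2), or in a strip $|z-y|\approx L_1=L_2$ covered by squares of that kind and of comparable size. By Lemma \ref{lem:osc} and bounded overlap, a block has norm $O(1)$. We start with ten derivatives of $b$, and the argument below uses at most seven. Put
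\[
\Pi=\omega_0L_1L_2,\qquad\Delta_1=\omega_0L_2,\qquad\Delta_2=\omega_0L_1 .
\]

\begin{lemma}\label{lem:block}
Let $U$ be a block with $\Pi\gtrsim1$. Suppose that on its support
\begin{equation}\label{eq:freq}
\begin{gathered}
|\phi_y|\approx\Delta_1,\qquad|\phi_z|\approx\Delta_2,\\
|\partial_y^p\partial_z^q\phi_y|\lesssim\Delta_1L_1^{-p}L_2^{-q},\qquad|\partial_y^p\partial_z^q\phi_z|\lesssim\Delta_2L_1^{-p}L_2^{-q}.
\end{gathered}
\end{equation}
Then $U=U^0+\Pi^{-2}U^1$, where $U^0$ and $U^1$ are blocks supported in the support of $U$. For any two such blocks $U$ and $\tilde U$,
\[
\|U^0(\tilde U^0)^*\|\lesssim\min\Bigl\{\frac{\Delta_2}{\tilde\Delta_2},\frac{\tilde\Delta_2}{\Delta_2}\Bigr\},\qquad\|(U^0)^*\tilde U^0\|\lesssim\min\Bigl\{\frac{\Delta_1}{\tilde\Delta_1},\frac{\tilde\Delta_1}{\Delta_1}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Since $\Delta_1L_1=\Delta_2L_2=\Pi$, the kernel $\partial_y\partial_z\bigl(-be^{i\phi}/(\phi_y\phi_z)\bigr)$ differs from $be^{i\phi}$ by $\Pi^{-1}$ times a block. Apply the same step to that remainder. This gives the decomposition with $U^0=\partial_y\partial_zV$, where $\Delta_1\Delta_2V$ is a block.

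Applying $\partial_y$ to a block gives $\Delta_1$ times a block, and applying $\partial_z$ gives $\Delta_2$ times a block. Integration by parts in $z$ shows that
\[
U^0(\tilde U^0)^*=-(\partial_yV)(\partial_z\tilde U^0)^*,
\]
which has norm $O(\tilde\Delta_2/\Delta_2)$. The other three bounds follow by symmetry.
\end{proof}

\subsection{Away from the diagonal}

We prove the first bound in \eqref{eq:goal}. Each rectangle $I_k^*\times I_l^*$ that occurs lies in one component $\Omega$. Fix $\Omega$ and one term $ae^{i\varphi}$, and keep only these rectangles. On $R=2I_k\times2I_l$ we have $y\approx|I_k|$ and $z\approx|I_l|$, so $\omega_R|R|\approx yz|\omega|$.

\paragraph{The case $yz|\omega|\le1$ on $\Omega$.} Choose subanalytic sections $(y,z(y))$ and $(y(z),z)$ of $\Omega$. Define tame functions by
\[
\theta'(y)=\varphi_y(y,z(y)),\qquad\vartheta'(z)=-\varphi_z(y(z),z).
\]
Lemma \ref{lem:nolog}, applied to $\varphi_y(y,\cdot)$, shows that the integral of $|\omega|$ over the vertical section of $\Omega$ at $y$ is $O(1/y)$. Hence, for $(y_0,z_0)\in R$, the function $\theta-\varphi(\cdot,z_0)$ has bounded oscillation on $2I_k$. Likewise $\vartheta+\varphi(y_0,\cdot)$ has bounded oscillation on $2I_l$.

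By Proposition \ref{prop:kernel}(3), the bilinear form of this part of $K_{\rm off}$, evaluated at $f$ and $g$, is bounded by a multiple of
\[
\int_X\Bigl(\sum_k\frac{\|g\|_{L^2(2I_k)}}{|I_k|^{1/2}}\,\ell_{2I_k}(S_x-\theta)\Bigr)\Bigl(\sum_l\frac{\|f\|_{L^2(2I_l)}}{|I_l|^{1/2}}\,\ell_{2I_l}(S_x-\vartheta)\Bigr)dx .
\]
Cauchy--Schwarz and Lemma \ref{lem:lac} bound this by $O(\cC^2\|f\|_2\|g\|_2)$.

\paragraph{The case $yz|\omega|>1$ on $\Omega$.} The function $y|\omega|$ is monotone in $y$ on $\Omega$. For each $l$, take the extreme rectangle with second index $l$ in the direction in which $y|\omega|$ decreases. Let $k'$ be its first index, and let $y_l$ be the endpoint of $4I_{k'}$ on that side. Put $\vartheta=-\varphi(y_l,\cdot)$ on $2I_l$. Define $\theta$ on each $2I_k$ in the symmetric way, as a function $\varphi(\cdot,z_k)$. These intervals are disjoint, so $e^{i\theta}$ and $e^{i\vartheta}$ are well-defined unimodular multipliers, and we may replace $\varphi$ by $\phi$.

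By Proposition \ref{prop:kernel}(2), $U_R=\cC^{-2}\chi_k\chi_l\,ae^{i\phi}$ is a block of height $\omega_R$ with $\Pi_R\gtrsim1$. On $R$,
\[
\phi_z(y,z)=\int_{y_l}^y\omega(y',z)\,dy'.
\]
The integrand has one sign. Monotonicity and Lemma \ref{lem:nolog} give $|\phi_z|\lesssim y|\omega(y,z)|\approx\Delta_2$. The part of the path inside $4I_k$ gives the reverse inequality. Horizontal sections of $\Omega$ are intervals, so $\{y'\}\times I_l^*\subset\Omega$ for every $y'$ on the path. Thus $\omega(y',\cdot)$ is regular on $2I_l$, and we may differentiate under the integral. This proves the assertions about $\phi_z$ in \eqref{eq:freq}. Those about $\phi_y$ follow by symmetry.

By Lemma \ref{lem:nolog}, for fixed $l$ the number $\Delta_2$ takes each dyadic value $O(1)$ times, and hence so does $\Pi_R$. The same holds for $\Delta_1$ and $\Pi_R$ when $k$ is fixed. Schur's test for the matrix $(\Pi_R^{-2})$ therefore bounds $\sum_R\Pi_R^{-2}U_R^1$. The product $U_R^0(U_{R'}^0)^*$ vanishes unless the second indices agree, and $(U_R^0)^*U_{R'}^0$ vanishes unless the first indices agree. So Lemma \ref{lem:block} and the Cotlar--Stein lemma bound $\sum_RU_R^0$. This proves $\|K_{\rm off}\|\lesssim\cC^2$.

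\subsection{Near the diagonal}

Fix $k$, a range $[h_0,h_1/2]$, and one side of the diagonal, say $z>y$. By \eqref{eq:strip}, the corresponding strip lies in a single component of $Y^2\setminus\Sigma$. Fix one term $ae^{i\varphi}$ there.

By Proposition \ref{prop:kernel}(1), for $h\in[h_0/4,2h_1]$ there are numbers $\omega_h\ge0$ such that $|\omega|\approx\omega_h$ when $y\in100I_k$ and $z-y\approx h$. A derivative of $\omega$ in the direction $(1,1)$ costs only $|I_k|^{-1}$. The quantity $h\omega_h$ is monotone in $h$ up to constants. By Lemma \ref{lem:nolog}, it takes each nonzero dyadic value for only $O(1)$ dyadic $h$.

Let $h_*$ be whichever of $h_0/4$ and $2h_1$ lies at the end where $h\omega_h$ is smaller. Define smooth tame functions near $2I_k$ by
\[
\theta'(y)=\varphi_y(y,y+h_*),\qquad\vartheta'(z)=-\varphi_z(z-h_*,z).
\]
Then
\[
\phi_y=\int_{h_*}^{z-y}\omega(y,y+t)\,dt,\qquad\phi_z=-\int_{h_*}^{z-y}\omega(z-t,z)\,dt .
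\]
For $z-y\approx h$ in $[h_0/2,h_1]$, both integrals are comparable in modulus to $h\omega_h$. Differentiating under either integral is differentiation in the direction $(1,1)$, and $|I_k|^{-1}\lesssim h^{-1}$. Hence \eqref{eq:freq} holds with $L_1=L_2=h$ and $\Delta_1=\Delta_2=h\omega_h$.

Remove the factors $e^{i\theta(y)}$ and $e^{-i\vartheta(z)}$, and divide by $\cC^2$. Split the resulting kernel smoothly into dyadic pieces $U_h$ supported where $z-y\approx h$. Put $\Pi_h=h^2\omega_h$.

If $\Pi_h\le1$, then $|\nabla\phi|\lesssim1/h$. By Proposition \ref{prop:kernel}(2), $|U_h|\lesssim h^{-1}$ and $|\nabla U_h|\lesssim h^{-2}$.

If $\Pi_h>1$, then $U_h$ is a block, and Lemma \ref{lem:block} gives $U_h=U_h^0+\Pi_h^{-2}U_h^1$. The sum of the $U_h^0$ has norm $O(1)$ by the Cotlar--Stein lemma. The remainder satisfies
\[
|\Pi_h^{-2}U_h^1|\lesssim\Pi_h^{-3/2}h^{-1},\qquad|\nabla(\Pi_h^{-2}U_h^1)|\lesssim\Pi_h^{-1/2}h^{-2}.
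\]
So these remainders and the pieces with $\Pi_h\le1$ add up to a standard kernel.

Summing over the $O(1)$ ranges, sides and terms, we obtain
\[
K_k=\cC^2(B+N),
\]
where $\|B\|\lesssim1$ and $N$ has the form required in Lemma \ref{lem:T1}. The operator $K_k$ is self-adjoint, and \eqref{eq:test} and \eqref{eq:trunc} give $[K_k]_\theta\lesssim\cC\|T\|$ for every tame $\theta$. Therefore
\[
[N]_\theta+[N^*]_\theta\lesssim1+\|T\|/\cC .
\]
Lemma \ref{lem:T1} now gives the second bound in \eqref{eq:goal}. This proves the first inequality in \eqref{eq:main}.

\section{Lower bounds and sharp rates}\label{sec:lower}

\subsection{The averaged lower bound}

Let $F$ be a multiple of the Fej\'er kernel with $F\ge\mathbf 1_{[-1,1]}$ and $\widehat F$ supported in $[-1,1]$. Then
\[
\ell_I(u)\le\sup_c\int_IF(u(y)-c)\,dy\lesssim\int_0^1\Bigl|\int_Ie^{i\tau u}\,dy\Bigr|\,d\tau .
\]
Take $u=S_x-S_{x_0}$ and apply Minkowski's inequality in $x$. This gives
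\[
\bigl\|\ell_I(S_x-S_{x_0})\bigr\|_{L^2(X)}\lesssim\int_0^1\bigl\|T_{\tau S}(e^{-i\tau S_{x_0}}\mathbf 1_I)\bigr\|_2\,d\tau\le|I|^{1/2}\int_0^1\|T_{\tau S}\|\,d\tau,
\]
which completes the proof of the Main Theorem.

\subsection{Asymptotics of the Carleson constant}

A \emph{logarithmic monomial} is a product $h\prod_j\log g_j$, with $h\ge0$ and $g_j\ge2$ subanalytic. Let $\mathcal M$ be the class of functions whose domain has a finite subanalytic partition such that, on each piece, the function is either identically $\infty$ or comparable to a finite sum of logarithmic monomials. The following lemma is an elementary positive case of results in \cite{CM11,BSV}.

\begin{lemma}\label{lem:M}
If $F(\xi,t)\in\mathcal M$, then $\int F\,dt$ and $\sup_tF$ belong to $\mathcal M$. Where the supremum is finite, it is comparable to the largest of $O(1)$ values $F(\xi,t_j(\xi))$ with $t_j$ subanalytic. The same holds with ``semialgebraic'' throughout.
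\end{lemma}

\begin{proof}
It suffices to treat one nonzero logarithmic monomial on one prepared cell; cells that are graphs are trivial. With $s=|t-\zeta|\in(a,b)$,
\[
F\approx A(\xi)\,s^q\prod_jL_j(\log s),
\]
where each $L_j\ge1$ is affine in $\log s$ with a fixed slope. If $b\le4a$, then $F$ is essentially constant in $s$, and both claims are clear. Let $b>4a$, and suppose first that $0<a<b<\infty$.

The supremum is comparable to the value at $b/2$ if $q>0$, and to the value at $2a$ if $q<0$. If $q=0$, it is comparable to the value at $\sqrt{ab}$, since a positive affine function on an interval is at most twice its value at the midpoint. The integral is comparable to the value of $sF$ at $b/2$ if $q>-1$, and at $2a$ if $q<-1$. If $q=-1$, it is comparable to $\log(b/a)$ times the value of $sF$ at $\sqrt{ab}$.

If an endpoint needed in one of these formulas is $0$ or $\infty$, the corresponding quantity is infinite. The only exception is the supremum when $q$ and all the slopes vanish, and then any point of the cell will do.
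\end{proof}

The function $\ell_I(\lambda(S_x-S_{x_0}))$ is subanalytic in all its variables, because the measure of a subanalytic subset of $\R$ is a sum of $O(1)$ lengths. It is semialgebraic when $S$ is a polynomial. By Lemma \ref{lem:M}, $\cC(\lambda S)^2$ belongs to $\mathcal M$ as a function of $\lambda$ and the parameters. In particular, the set where it is finite is semialgebraic in the polynomial case. This proves Corollary \ref{cor:glo}(C).

A finite positive function of $\lambda$ in $\mathcal M$ is comparable to $\lambda^q|\log\lambda|^k$ near $\infty$, and also near $0$, with $q$ rational and $k\ge0$ an integer. Moreover,
\begin{equation}\label{eq:scale}
\cC(S)\lesssim\cC(\tau S)\lesssim\tau^{-1}\cC(S)\quad(0<\tau\le1),\qquad\cC(\lambda S)^2\ge\cB(\lambda S)\gtrsim\lambda^{-1}\quad(\lambda\ge1).
\end{equation}
The last inequality holds for a fixed smooth phase on a box: take $|I|=c/\lambda$ and let $x$ range over a fixed ball. So the exponent of $\cC(\lambda S)$ at infinity lies in $[0,\frac12]$.

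\begin{proof}[Proof of Corollary \ref{cor:loc}]
Treat the side length of the cube as a parameter, and prepare in $\lambda$. The pair $(\alpha,k)$ is constant on the pieces of a finite partition of the parameter axis, hence constant for small cubes.

Multiplying a kernel by a function in $C_0^\infty(\R^{n+1})$ increases the operator norm by at most a constant factor, as Fourier expansion shows. Apply this to $\chi$ on a cube containing its support. If $\chi(0)\ne0$, apply it also to an extension of $1/\chi$ from a smaller cube. Both assertions then follow from \eqref{eq:main}, since $\alpha<1$.
\end{proof}

For a polynomial $P$ of degree $d$, let $\cC_t(P)$ be the Carleson constant on $[-t,t]^{n+1}$. By monotone convergence, $\cC(P)=\sup_t\cC_t(P)$.

\begin{lemma}\label{lem:onelog}
For $0<\tau\le1$ and $t\ge2$, we have $\cC_t(\tau P)^2\lesssim_P\tau^{-1}\cB(P)\log t$.
\end{lemma}

\begin{proof}
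Put $u_x=P_x-P_{x_0}$. On the cube, $|u_x'|\lesssim t^d$, so $\min\{|I|,t^{-d}\}\lesssim\ell_I(\tau u_x)\le|I|\le2t$. Thus the stationary length takes $O(\log t)$ dyadic values $\rho$.

If $\ell_I(\tau u_x)\approx\rho$, Markov's inequality for polynomials gives an interval of length $\gtrsim\rho$ on which $|u_x'|\lesssim1/(\tau\rho)$. Divide $I$ into equal intervals of length about $c\tau\rho$, with $c$ small. Then $u_x$ has oscillation at most $1$ on $\gtrsim1/\tau$ of them. Counting pairs of a point $x$ and such an interval gives
\[
\tau^{-1}\bigl|\{x:\ell_I(\tau u_x)\approx\rho\}\bigr|\lesssim\frac{|I|}{\tau\rho}\cdot\frac{\cB(P)}{\tau\rho}.
\]
So each $\rho$ contributes $O(\tau^{-1}\cB(P)|I|)$ to the integral defining $\cC_t(\tau P)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:glo}(A)]
By \eqref{eq:scale}, $\cC(\lambda P)$ is finite for every $\lambda$. We have already seen that it has the stated asymptotic form, with $\alpha_\infty\in[0,\frac12]$ and $\alpha_0\ge0$.

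By Lemma \ref{lem:M}, $\cC(\tau P)\approx\cC_{t(\tau)}(\tau P)$ for a subanalytic function $t(\tau)\ge2$. Such a function is at most a power of $1/\tau$ near $0$. Lemma \ref{lem:onelog} gives $\cC(\tau P)^2\lesssim\tau^{-1}\log(1/\tau)$, so $\alpha_0\le\frac12$.

Both exponents are less than $1$, and therefore $\lambda^{-1}\int_0^\lambda\cC(sP)\,ds\lesssim\cC(\lambda P)$. The remaining assertions follow from \eqref{eq:main}.
\end{proof}

\section{Unboundedness}\label{sec:unb}

\subsection{Almost every frequency}

The lower bound in \eqref{eq:main} uses arbitrarily small frequencies. To work with a given set of frequencies, we need a scalar estimate.

\begin{lemma}\label{lem:scalar}
Fix $d\ge1$, $\Lambda\ge1$ and a compact set $E\subset(0,\infty)$ of positive measure. There is $c>0$ such that
\[
\int_E\Bigl|\int_Ie^{i\lambda u}\,dy\Bigr|^2d\lambda\ge c\,\ell_I(u)^2
\]
for every bounded interval $I$ and every real polynomial $u$ of degree at most $d$ with $\ell_I(u/\Lambda)\le\frac\Lambda2\ell_I(u)$.
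\end{lemma}

\begin{proof}
Suppose that the inequality fails along a sequence $(u_j,I_j)$, with $c\to0$. Rescale $y$ so that $\ell_{I_j}(u_j)=1$. Let $\nu_j$ be the image under $u_j$ of Lebesgue measure on $I_j$. After subtracting constants from the $u_j$, we may assume $\nu_j[-1,1]\to1$. Every interval of length $2$ has $\nu_j$-mass at most $1$, and $\nu_j[-\Lambda,\Lambda]\le\Lambda/2$.

A subsequence converges vaguely, and as tempered distributions, to a measure $\nu$ with $\nu[-1,1]\ge1$ and $\nu(-\Lambda,\Lambda)\le\Lambda/2$. Thus $\nu$ is not a multiple of Lebesgue measure.

We claim that $\widehat\nu$ is real-analytic on $(0,\infty)$. Split $I_j$ into at most $d$ intervals of monotonicity, and follow one of them along a subsequence. If its contribution to $\nu$ is nonzero, then $u_j$ is bounded on a subinterval of length bounded below. Translate that subinterval to the origin. The coefficients of $u_j$ are then bounded, so we may assume that $u_j\to u$ and that the intervals converge to an interval $I_\infty$.

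For each $A\ge1$, the set $\{|u_j|\le A\}$ within the piece is an interval of length $O(A)$, and it contains the origin when $A$ is large. Hence the contribution to $\nu$ is the image under $u$ of Lebesgue measure on $I_\infty$. If $u$ is constant, $I_\infty$ is bounded. In all cases $\int_{I_\infty}e^{i\lambda u}dy$ is analytic for $\lambda>0$, as one sees by rotating the contour at any infinite end. This proves the claim.

By \eqref{eq:vdc}, the $\widehat\nu_j$ are uniformly bounded on compact subsets of $(0,\infty)$. So they converge to $\widehat\nu$ weakly in $L^2(E)$. Since they tend to $0$ in that space, $\widehat\nu$ vanishes almost everywhere on $E$. By analyticity and symmetry, $\widehat\nu$ is supported at the origin. Then $\nu$ has a polynomial density, which is bounded and hence constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:glo}(B)]
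Suppose that $\cC(P)=\infty$ and that $\Tg^\lambda$ is bounded for a set of $\lambda$ of positive measure. The norm is lower semicontinuous in $\lambda$, so it is uniformly bounded on a compact set $E\subset(0,\infty)$ of positive measure. By \eqref{eq:box}, $\cB(P)<\infty$.

The function $t\mapsto\cC_t(P)^2$ belongs to $\mathcal M$ and is unbounded. It is $O(\log t)$ by Lemma \ref{lem:onelog}, so it is comparable to $\log t$. For large $t$ choose $x_0$ and $I$ in the cube such that $u_x=P_x-P_{x_0}$ satisfies
\[
\int_{[-t,t]^n}\ell_I(u_x)^2\,dx\ge c_0|I|\log t .
\]
The points $x$ with $\ell_I(u_x/\Lambda)>\frac\Lambda2\ell_I(u_x)$ contribute at most
\[
4\Lambda^{-2}\cC_t(P/\Lambda)^2|I|\lesssim\Lambda^{-1}|I|\log t,
\]
again by Lemma \ref{lem:onelog}. Fix $\Lambda$, independent of $t$, so large that this is at most $\frac12c_0|I|\log t$. Lemma \ref{lem:scalar} applies to all other $x$ and gives
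\[
|I|\log t\lesssim\int_E\bigl\|\Tg^\lambda(e^{-i\lambda P_{x_0}}\mathbf 1_I)\bigr\|_2^2\,d\lambda\lesssim|I| .
\]
This is impossible for large $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:radon}]
By Plancherel's theorem in $t$, the estimate holds if and only if $\lambda^s\|\Tg^\lambda\|$ is essentially bounded on $(0,\infty)$. Negative frequencies give the same norms. Sufficiency therefore follows from Corollary \ref{cor:glo}(A).

Conversely, suppose that the estimate holds. Then $\cC(P)<\infty$ by Corollary \ref{cor:glo}(B), and $s\le\frac12$ by \eqref{eq:box} and \eqref{eq:scale}. Averaging over $(0,\lambda)$ and using \eqref{eq:main} gives $\cC(\lambda P)\lesssim\lambda^{-s}$ for all $\lambda$. This is the stated condition on $s$.
\end{proof}

\subsection{Exceptional frequencies}

\begin{proof}[Proof of Theorem \ref{thm:airy}]
By taking adjoints we may assume $n\ge2$. Let $\pi_1(t)=t$, and for $r\ge2$ let
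\[
\pi_r(t)=t_1^2+t_2^4+\dots+t_{r-1}^{2^{r-1}}+t_r^{2^{r-1}}.
\]
The reciprocals of the exponents add up to $1$. So for $r\ge2$, $\pi_r$ maps Lebesgue measure on $\R^r$ to a multiple of Lebesgue measure on $(0,\infty)$. With $h$ and $H$ as in Example \ref{ex:2}, put
\[
P(x,y)=h\bigl(\pi_{n-1}(x_1,\dots,x_{n-1})\,\pi_m(y)+x_n\bigr).
\]
Let $g$ be the density of the image of $f\,dy$ under $\pi_m$. By Cauchy--Schwarz, $\|g\|_2\lesssim\|f\|_2$. As in \eqref{eq:airy}, the squared norm of the image of $f$ is a constant multiple of
\[
\int\frac{|\widehat H(\xi)|^2}{|\xi|}\,\|\widehat g\|_{L^2(\Gamma_\xi)}^2\,d\xi .
\]
Here $\Gamma_\xi=\R$ if $n=2$, and $\Gamma_\xi$ is the half-line containing $-\xi$ if $n>2$. If $\widehat H(0)=0$, this is $O(\|f\|_2^2)$. If $\widehat H(0)\ne0$, it is infinite whenever $g\ne0$.

The set of bounded phases therefore meets the ray $\{\lambda P:\lambda>0\}$ in an infinite discrete set. A semialgebraic set cannot do this.
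\end{proof}

\section{Concluding remarks}

When one side of the operator is one-dimensional, the sharp local and global $L^2$ bounds are governed by the single positive quantity $\cC$. It has a semialgebraic finiteness locus and rational exponents. Cancellation can lower the norm at particular frequencies, as Theorem \ref{thm:airy} shows, but not on average.

Three questions are left open. First, we have not described the exceptional frequencies in Corollary \ref{cor:glo}(B), and we do not know whether they always form a discrete set. Second, the exponents come from Lemma \ref{lem:M}, applied to an integral of sublevel lengths, and we give no closed formula for them in terms of Newton polyhedra. Third, when both sides have dimension at least two, we prove only the negative result of Theorem \ref{thm:airy}. The upper bound relies on the kernel of $T^*T$ being a function of two real variables, and a different argument would be needed there.

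\end{document}
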